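\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\td}{\operatorname{td}}

\begin{document}
\title{On the Number of Stages Needed for Coordination:\\ Confidential Design Beats Tree-Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how many stages of irreversible moves are needed to make efficient coordination the only equilibrium outcome. With public moves the answer is a tree-depth, which can be proportional to the population even when each player depends on three neighbors. We show that a principal who keeps moves confidential can do far better. In any binary-action game with strategic complementarities and a safe action, if each player is willing to invest once some $d$ others do, then $d+1$ stages make everyone invest in every sequential equilibrium. The design uses neither transfers nor uncertainty about payoffs. When each player needs exactly $d$ others, no protocol is faster, so the optimal horizon is independent of the size and shape of the network. For weakest link games, a class of networks can be coordinated in bounded time if and only if it excludes some tree as a subgraph, whereas public moves require it to exclude a path.
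\end{abstract}

\section{Introduction}

A firm adopts a standard if its trading partners do, and a lender joins a project if enough other lenders do. Such games have an efficient equilibrium, but typically also one in which nobody invests. A classical remedy is to let the players move one at a time, so that each investment assures those who move later. The remedy takes as many stages as there are players. The natural question is how far it can be compressed.

\citet{pan} answers this question for publicly observed moves and pure, monotone subgame perfect equilibria. Whether the players choose their own timing or a principal schedules them, the number of stages required is the least tree-depth of an associated family of graphs. Tree-depth is a global quantity. It grows with the population on rings and grids, it is linear on well-connected sparse networks, and it is NP-hard to compute. Since two quite different institutions lead to the same number, one may suspect that it measures the intrinsic difficulty of coordination. Pan names imperfect observation as a direction for further study.

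We show that tree-depth is instead the cost of publicity. Our principal decides who may invest at each stage, observes their decisions, and communicates with the players privately, much as the arranger of a syndicated loan keeps a confidential book. She cannot pay or compel anyone, and she knows nothing about payoffs that the players do not know. She wants everyone to invest in every sequential equilibrium, pure or mixed, monotone or not.

Our main result is that $d+1$ stages suffice whenever each player is willing to invest once some $d$ others do. If each player needs exactly $d$ others, every shorter protocol has an equilibrium in which nobody invests. Table \ref{tab} shows what this means when each player needs all of her neighbors.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Network on $n$ players & Tree-depth & Optimal number of stages\\ \hline
Ring & $1+\lceil\log_2 n\rceil$ & $3$\\
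Square grid on a torus & $\Theta(\sqrt n)$ & $5$\\
$3$-regular expander & $\Theta(n)$ & $4$\\
Planar, worst case & $\Theta(\sqrt n)$ & $O(\log n)$\\ \hline
\end{tabular}
\caption{Public and confidential coordination in weakest link games.}\label{tab}
\end{table}

The idea is to replace the dominance state of a global game by a history of play. For each player there is a history of length $d$ after which investing is safe for her. These histories may all have probability zero in equilibrium. Nevertheless, consistent beliefs rank them in the same way for all players, and one of them is least likely. When the principal announces that history, each player must allow for the possibility that her own safe history has occurred instead. A nonbinding poll turns this possibility, however small, into full investment. The least likely history is then profitable to start, so it was not unlikely after all.

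We also prove a lower bound that applies to all protocols. Together, the two bounds identify the classes of undirected networks on which weakest link games can be coordinated in bounded time. Finally, we separate the roles of the instruments. If investments are public, no protocol beats tree-depth in a weakest link game. If they are confidential, the horizon stays bounded on networks of bounded degree even when the players cannot send messages.

\subsection{Related Literature}

The selection of efficient equilibria by irreversible moves goes back to \citet{fs} and \citet{gale}. The closest paper is \citet{pan}, from which we take the question, the weakest link benchmark, and the class of stage games with a safe action. \citet{chwe} and \citet{hrt} study which communication networks make coordination possible. Our concern is to make it unavoidable.

Our protocols are mediated games in the spirit of \citet{myerson}, \citet{salcedo} and \citet{de}, who characterize what can happen in some equilibrium. Information design under adversarial selection is studied by \citet{mot} in static games, by \citet{fc} on networks, and by \citet{bz}, \citet{sato} and \citet{ksu} in dynamic settings. Those designs rely on payoff states in which the desired action is dominant. \citet{hlr} obtain such states from privately offered bonuses. We have neither instrument.

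Our poll uses forward induction, as in \citet{vd}, \citet{bpd} and \citet{hurkens}: a player who passes up a small benefit reveals that she means to invest. \citet{ans} use a related reward for reporting a bank run. What is new here is that the benefit is created from other players' out-of-equilibrium moves, that comparing the likelihoods of these moves makes it effective, and that the resulting horizon is optimal.

Section \ref{s2} sets up the model. Section \ref{s3} gives the design and Section \ref{s4} the lower bound. Section \ref{s5} combines them. Section \ref{s6} examines the instruments, and Section \ref{s7} concludes. The longer proofs are in the appendix.

\section{Model Setup}\label{s2}

\subsection{Stage Game}

There is a set $N$ of $n$ players, each of whom may invest. If $X$ is the final set of investors, player $i$ receives $v_i(X)$ when $i\in X$ and $0$ otherwise. By convention $v_i(X)$ depends only on $X\setminus\{i\}$. The stage game $\Gamma=(N,(v_i)_{i\in N})$ is common knowledge.

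\begin{assumption}\label{ass}
Each $v_i$ is nondecreasing and never zero, and $v_i(N)>0$.
\end{assumption}

This is the case of Pan's model in which the low action pays zero. Full investment gives every player her highest payoff. We say that $X$ \emph{satisfies} $i$ if $v_i(X)>0$. The \emph{need} $d_i$ of player $i$ is the least size of a set that satisfies her. A set is \emph{closed} if it satisfies no player outside it. We scale payoffs so that $|v_i|\le1$, and write $g$ for the least positive value taken by any $v_i$.

\subsection{Protocols}

A \emph{$T$-stage protocol} is a finite, possibly random rule to which the principal publicly commits. Each stage has two parts.
\begin{enumerate}
\item The principal exchanges finitely many private, costless messages with the players.
\item She privately invites some players who have not yet invested. These players decide simultaneously whether to invest. Investment is irreversible and requires an invitation.
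\end{enumerate}
The principal observes everything and may condition on it. Each player knows the current stage and remembers her own messages, invitations and decisions. She observes nothing else.

A protocol is \emph{transparent} if, after every stage, all players are told who has invested. Pan's synchronous game is the transparent protocol that always invites everybody. His asynchronous games are the transparent protocols that invite the cells of a fixed partition in turn.

\subsection{Solution Concept}

A protocol defines a finite game with perfect recall, in which the principal's randomizations are chance moves. We use sequential equilibrium \citep{kw}. Thus strategies and beliefs are the limit of completely mixed strategies and their Bayesian beliefs, and each player's continuation strategy is optimal at each of her information sets. Such an equilibrium always exists. As usual, chance does not tremble; see \citet{sw} for mediators who do.

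\begin{definition}
A protocol \emph{guarantees coordination} if, in every sequential equilibrium, all players invest with probability one. The least number of stages of such a protocol is $T^*(\Gamma)$.
\end{definition}

\subsection{Graph Preliminaries}

Let $G$ be a directed graph on $N$ without loops. An undirected edge counts as two opposite arcs. In a \emph{weakest link game} on $G$, a player is satisfied exactly when all of her in-neighbors invest. It is a \emph{minimum effort game} if, in addition, each $v_i$ takes at most two values. In a \emph{threshold game}, a player is satisfied exactly when at least a given number of her in-neighbors invest.

The \emph{tree-depth} $\td(G)$ is $1$ if $G$ has one vertex. It is $1+\min_i\td(G-i)$ if $G$ is larger and strongly connected. Otherwise it is the greatest tree-depth of a strongly connected component. This is one more than the cycle rank of \citet{eggan}. For weakest link games, the horizon in \citet{pan} is $\td(G)$.

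Two known facts serve for comparison. A class of undirected graphs has bounded tree-depth if and only if it excludes some path as a subgraph \citep{no}. Expanders of bounded degree have tree-width, and hence tree-depth, linear in $n$ \citep{gm}.

\section{Confidential Design: Upper Bound}\label{s3}

The design allows players with large needs to rely on players with small ones. Given an ordered partition $N_1,\dots,N_m$ of $N$, write $N_{<k}$ and $N_{\ge k}$ for the corresponding unions of cells.

\begin{definition}
A \emph{layering} is an ordered partition $N_1,\dots,N_m$ into nonempty sets, together with a set $E_j\subseteq N_{\ge k}\setminus\{j\}$ for each $k$ and $j\in N_k$, such that $N_{<k}\cup E_j$ satisfies $j$. The \emph{width} of layer $k$ is $s_k=\max_{j\in N_k}|E_j|$.
\end{definition}

\begin{theorem}\label{upper}
For every layering, $T^*(\Gamma)\le 1+s_1+\dots+s_m$. The protocol achieving this bound invites each player at most once and asks her at most one yes-or-no question.
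\end{theorem}

The full proof is in the appendix. We describe here the case of one layer, in which each player $j$ is satisfied by a set $E_j$ of at most $d$ others. The principal secretly draws a player $b$ uniformly, and a bit $z$ that equals $1$ with small probability.

\begin{enumerate}
\item In stages $1,\dots,d$ she invites the members of $E_b$ one at a time and tells them $b$. If anyone declines, the protocol ends.
\item In stage $d+1$ she polls all other players. Each is shown the label $(b,z)$ and answers yes or no. They are invited if and only if all answer yes. The answers are not binding.
\item There is one exception. If $z=1$, player $b$ is a \emph{guest}. She is shown a uniformly random label in place of the true one. Whatever the others answer, she is invited with probability $1$ after yes and $1/2$ after no.
\end{enumerate}

Fix an equilibrium, and let $y(b)$ be the probability that all of $E_b$ invest when $b$ is drawn, computed along the sequence of trembles. Take $b$ with the smallest $y(b)$. A player $j$ who is shown $(b,0)$ may be seeing the true label, which has probability proportional to $y(b)$. She may also be a guest, which has probability proportional to $y(j)\ge y(b)$. So she assigns positive probability to being a guest, in which case she is already satisfied.

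It follows that answering no, and investing if invited, earns her a positive payoff. Answering yes and then declining earns zero. Hence everyone who answers yes to this label will invest. But then answering yes carries no risk, and it doubles the payoff from being a guest. So the poll succeeds and everyone invests. Foreseeing this, the members of $E_b$ invest, and $y(b)\to1$. Since $y(b)$ was the smallest, $y(j)\to1$ for every $j$, and the argument applies to every label.

\section{Arbitrary Protocols: Lower Bound}\label{s4}

To sustain a failure of coordination, one must say who is expected to invest after each sequence of unexpected investments. The next definition does this. We identify a sequence $P$ of distinct players with its set of members, and write $Pi$ for $P$ followed by $i$.

\begin{definition}
A \emph{$T$-defense} is a family $\mathcal P$ of sequences and a set $S(P)\subseteq N$ for each $P\in\mathcal P$. The family contains the empty sequence, and contains $Pi$ exactly when $P\in\mathcal P$, $|P|<T-1$ and $i\notin P\cup S(P)$. We require:
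\begin{enumerate}
\item[(D1)] $P\cup S(P)$ is closed for every $P\in\mathcal P$;
\item[(D2)] if $Pi\in\mathcal P$, then $S(P)\subseteq S(Pi)$, and $P\cup S(Pi)$ does not satisfy $i$;
\item[(D3)] the sets $S(P)$, $P\in\mathcal P$, are totally ordered by inclusion.
\end{enumerate}
\end{definition}

The players in $S(P)$ are those who may follow the deviations $P$. Condition (D1) says that nobody else wants to join them, and (D2) says that the last deviator loses. Condition (D3) is where confidentiality matters. With public moves, different deviations lead to unrelated continuations. A confidential principal can pool them, so the responses must fit a single ranking.

\begin{theorem}\label{lower}
If a $T$-defense exists, every $T$-stage protocol has a sequential equilibrium in which nobody outside $S(\emptyset)$ invests.
\end{theorem}

The proof, in the appendix, chooses trembles under which sequences with larger $S(P)$ are less likely, and every other pattern of deviations is less likely than all of them. Taking $S(P)=N\setminus C$ for every $P$ gives the following.

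\begin{corollary}\label{core}
Suppose that no member of $C\subseteq N$ is satisfied by $N\setminus C$ together with at most $T-1$ members of $C$. Then every $T$-stage protocol has a sequential equilibrium in which no member of $C$ invests.
\end{corollary}

\section{Optimal Horizon: Characterization}\label{s5}

We can now state the main result.

\begin{theorem}\label{main}
Every stage game satisfies
\[
1+\min_i d_i\ \le\ T^*(\Gamma)\ \le\ 1+\max_i d_i .
\]
If every player has need $d$, then $T^*(\Gamma)=d+1$, and every protocol with at most $d$ stages has a sequential equilibrium in which nobody invests.
\end{theorem}

\begin{proof}
Apply Theorem \ref{upper} with one layer, taking for $E_j$ a smallest set that satisfies $j$. For $T\le\min_i d_i$, apply Corollary \ref{core} with $C=N$.
\end{proof}

Thus a threshold game with common threshold $d$ takes exactly $d+1$ stages on every network, and so does the weakest link game on every $d$-regular graph. The size of the loss from investing in vain is irrelevant. The design is also easy to compute, since it requires only one satisfying set for each player. By contrast, tree-depth is NP-hard to compute even when all in-degrees are at most two (\citealp{gruber}, after reversing arcs), a case in which three stages always suffice here.

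When needs differ, the largest need can greatly overstate the horizon. The next theorem treats arbitrary undirected networks. The \emph{degeneracy} of a graph is the greatest minimum degree of a nonempty subgraph. It is at most $5$ for planar graphs.

\begin{theorem}\label{net}
For each undirected graph $G$, fix any weakest link game on $G$ and write $T^*(G)$ for its optimal horizon.
\begin{enumerate}
\item If $G$ has degeneracy $k$, then $k+1\le T^*(G)\le 1+4k(1+\log_2 n)$.
\item $T^*$ is bounded on a class of graphs if and only if there is a tree that is not a subgraph of any graph in the class.
\end{enumerate}
\end{theorem}

\begin{proof}
Given an integer $s$, put $V_0=N$, and let $V_l$ consist of the vertices of $V_{l-1}$ with more than $s$ neighbors in $V_{l-1}$. If $V_m=\emptyset$, the nonempty sets $V_{l-1}\setminus V_l$ form a layering with widths at most $s$, where $E_j$ is the set of neighbors of $j$ in $V_{l-1}$. Theorem \ref{upper} then gives $T^*\le1+ms$.

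For the first part, take $s=4k$. Every subgraph has average degree at most $2k$, so $|V_l|\le|V_{l-1}|/2$, which gives the upper bound. The lower bound is Corollary \ref{core} applied to the vertices of a subgraph with minimum degree $k$.

For the second part, suppose that a tree with $h$ vertices is not a subgraph of $G$, and take $s=h$. If $V_h$ were nonempty, we could embed the tree greedily, placing its root in $V_h$ and its vertices of depth $t$ in $V_{h-t}$. Indeed, each placed vertex has more than $h$ neighbors in the next set. So $V_h=\emptyset$ and $T^*(G)\le1+h^2$.

Conversely, suppose that $G$ contains the complete rooted tree $H$ in which every internal vertex has $T$ children, the leaves have height $0$, and the root has height $2^T-1$. We construct a $T$-defense with $S(\emptyset)=N\setminus H$, so that $T^*(G)>T$.

To each $P$ we attach an interval of $2^{T-|P|}$ consecutive heights that contains the height of no member of $P$. If the interval starts at $a$, then $S(P)$ is the complement of the set of vertices of $H$ of height at least $a$. This gives (D3). The empty sequence receives all heights.

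Each interval has at least two elements. A vertex of height $a$ therefore has its parent outside $P\cup S(P)$. A higher vertex has a child outside $P\cup S(P)$, because $|P|<T$. This gives (D1).

Now extend $P$ by a vertex $i$, of height $e\ge a$. If $e$ lies in the lower half of the interval, attach to $Pi$ the interval of half the length that starts at $e+1$. The parent of $i$ is then outside $P\cup S(Pi)$. Otherwise attach the lower half. A child of $i$ is then outside $P\cup S(Pi)$. In both cases the new interval lies in the old one and avoids $e$, and (D2) holds.
\end{proof}

\section{Extension}\label{s6}

\subsection{Transparent Protocols}

Besides keeping moves confidential, our principal randomizes, asks questions and withholds invitations. Without confidentiality, these instruments do not improve on Pan's horizon in weakest link games.

\begin{proposition}\label{public}
In a weakest link game on a directed graph $G$, no transparent protocol with fewer than $\td(G)$ stages guarantees coordination.
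\end{proposition}

\subsection{Protocols without Messages from the Players}

One may worry that the poll acts as a hidden stage of commitment. On networks of bounded degree it can be removed, at a cost that does not depend on the population.

\begin{proposition}\label{silent}
Suppose that each $v_i$ depends on the actions of at most $\Delta$ other players. Then coordination is guaranteed by a protocol with $2\Delta+2$ stages in which the players send no messages and each is invited at most once. In a minimum effort game, $\Delta+3$ stages suffice.
\end{proposition}

The poll is replaced by the investment of a leader, chosen as the remaining player who requires the highest probability of success. If she is expected to decline, the players invited after her believe that they are guests, and they invest. If she is willing to invest, success is likely enough for them to invest too. For minimum effort games on regular graphs, this protocol is within two stages of the optimum in Theorem \ref{main}.

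\section{Conclusion}\label{s7}

With public moves, the time needed to rule out coordination failure depends on the global structure of the network. With confidential moves it is at most one more than the largest individual need, and this is exact when needs are equal. The gain comes from the fact that, in a sequential equilibrium, players agree on the relative likelihood of unexpected events.

The results assume that the principal can commit and controls access to the investment. They also assume that a player who stays out is unaffected by the others, which is narrower than Pan's general payoff assumption. For unequal needs we have given bounds and a characterization of boundedness, but not an exact formula for $T^*$.

\begin{thebibliography}{99}\small
\bibitem[Andolfatto et al.(2017)]{ans} Andolfatto, D., E. Nosal and B. Sultanum (2017). Preventing bank runs. \emph{Theoretical Economics} 12, 1003--1028.
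\bibitem[Basak and Zhou(2020)]{bz} Basak, D. and Z. Zhou (2020). Diffusing coordination risk. \emph{American Economic Review} 110, 271--297.
\bibitem[Ben-Porath and Dekel(1992)]{bpd} Ben-Porath, E. and E. Dekel (1992). Signaling future actions and the potential for sacrifice. \emph{Journal of Economic Theory} 57, 36--51.
\bibitem[Chwe(2000)]{chwe} Chwe, M. (2000). Communication and coordination in social networks. \emph{Review of Economic Studies} 67, 1--16.
\bibitem[Doval and Ely(2020)]{de} Doval, L. and J. Ely (2020). Sequential information design. \emph{Econometrica} 88, 2575--2608.
\bibitem[Eggan(1963)]{eggan} Eggan, L. (1963). Transition graphs and the star-height of regular events. \emph{Michigan Mathematical Journal} 10, 385--397.
\bibitem[Farhadi and Chli(2026)]{fc} Farhadi, F. and M. Chli (2026). Robust network coordination through information: feasibility, optimality, and computation. arXiv:2612.43069.
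\bibitem[Farrell and Saloner(1985)]{fs} Farrell, J. and G. Saloner (1985). Standardization, compatibility, and innovation. \emph{RAND Journal of Economics} 16, 70--83.
\bibitem[Gale(1995)]{gale} Gale, D. (1995). Dynamic coordination games. \emph{Economic Theory} 5, 1--18.
\bibitem[Grohe and Marx(2009)]{gm} Grohe, M. and D. Marx (2009). On tree width, bramble size, and expansion. \emph{Journal of Combinatorial Theory B} 99, 218--228.
\bibitem[Gruber(2012)]{gruber} Gruber, H. (2012). Digraph complexity measures and applications in formal language theory. \emph{Discrete Mathematics and Theoretical Computer Science} 14(2), 189--204.
\bibitem[Halac et al.(2021)]{hlr} Halac, M., E. Lipnowski and D. Rappoport (2021). Rank uncertainty in organizations. \emph{American Economic Review} 111, 757--786.
\bibitem[Hendon et al.(1996)]{hjs} Hendon, E., H. Jacobsen and B. Sloth (1996). The one-shot-deviation principle for sequential rationality. \emph{Games and Economic Behavior} 12, 274--282.
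\bibitem[Hurkens(1996)]{hurkens} Hurkens, S. (1996). Multi-sided pre-play communication by burning money. \emph{Journal of Economic Theory} 69, 186--197.
\bibitem[Hutchcroft et al.(2026)]{hrt} Hutchcroft, T., O. Rospuskova and O. Tamuz (2026). Local coordination and the geometry of social networks. arXiv:2602.12571.
\bibitem[Koh et al.(2024)]{ksu} Koh, A., S. Sanguanmoo and K. Uzui (2024). Informational puts. arXiv:2411.09191.
\bibitem[Kreps and Wilson(1982)]{kw} Kreps, D. and R. Wilson (1982). Sequential equilibria. \emph{Econometrica} 50, 863--894.
\bibitem[Morris et al.(2024)]{mot} Morris, S., D. Oyama and S. Takahashi (2024). Implementation via information design in binary-action supermodular games. \emph{Econometrica} 92, 775--813.
\bibitem[Myerson(1986)]{myerson} Myerson, R. (1986). Multistage games with communication. \emph{Econometrica} 54, 323--358.
\bibitem[Ne\v{s}et\v{r}il and Ossona de Mendez(2012)]{no} Ne\v{s}et\v{r}il, J. and P. Ossona de Mendez (2012). \emph{Sparsity}. Springer.
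\bibitem[Pan(2024)]{pan} Pan, X. (2024). On the equivalence of synchronous coordination game and asynchronous coordination design. arXiv:2411.01879.
\bibitem[Salcedo(2013)]{salcedo} Salcedo, B. (2013). Implementation without commitment in moral hazard environments. arXiv:1303.0916.
\bibitem[Sato(2023)]{sato} Sato, H. (2023). Robust implementation in sequential information design under supermodularity. \emph{Review of Economic Design} 27.
\bibitem[Sugaya and Wolitzky(2021)]{sw} Sugaya, T. and A. Wolitzky (2021). The revelation principle in multistage games. \emph{Review of Economic Studies} 88, 1503--1540.
\bibitem[van Damme(1989)]{vd} van Damme, E. (1989). Stable equilibria and forward induction. \emph{Journal of Economic Theory} 48, 476--496.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection*{Proof of Theorem \ref{upper}}

\paragraph{The protocol.}
A \emph{route} is an element $b=(b_1,\dots,b_m)$ of $N_1\times\dots\times N_m$. We write $b_{\le k}$ and $b_{<k}$ for its prefixes. For a prefix $c=(c_1,\dots,c_k)$ put $Q(c)=E_{c_1}\cup\dots\cup E_{c_k}$. By the definition of a layering, a member of $N_k$ lies in $Q(b)$ if and only if she lies in $Q(b_{\le k})$.

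Let $\alpha=g/(5n)$. The principal draws a uniformly random route $b$. Independently, she draws $z\in\{0,\dots,m\}$ with $\Pr(z=k)=\alpha^k$ for $k\ge1$. Note that $\Pr(z>k)\le2\alpha^{k+1}$.

The first $s_1+\dots+s_m$ stages form $m$ phases. Phase $k$ has $s_k$ stages. In it the members of $E_{b_k}\setminus Q(b_{<k})$ are invited one per stage, in a fixed order, and are told $b_{\le k}$. After the first refusal nobody is contacted until the last stage. Phase $k$ is \emph{completed} if there is no refusal in phases $1,\dots,k$.

In the last stage a player may receive an \emph{offer}, which is an invitation carrying a label. Alternatively she may be \emph{polled}: she is shown a label, answers yes or no, and may then be invited. All answers are simultaneous. There are three roles, and players are not told their roles.
\begin{itemize}
\item \emph{Supporters.} If $z\ge1$ and phase $z$ was completed, then for each $l<z$ every member of $N_l\setminus Q(b_{\le l})$ receives an offer labeled $b_{\le l}$.
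\item \emph{Guest.} If $z\ge1$, phase $z$ was completed, and $b_z\notin Q(b_{<z})$, then $b_z$ is the guest. The principal draws $(b',z')$ uniformly among the pairs in which $b'$ is a route with $b'_{<z}=b_{<z}$ and $z'\in\{0,\dots,m\}$. With probability $1/2$ the guest receives an offer labeled $b'_{\le z}$. Otherwise she is polled with label $(b',z')$, and is invited with probability $1$ after yes and $1/2$ after no.
\item \emph{Regular players.} If phase $m$ was completed, every other player outside $Q(b)$ is polled with label $(b,z)$. They are invited if and only if all polled players, including a polled guest, answer yes.
\end{itemize}
None of these players was contacted earlier. If phase $m$ was completed, every player has either invested or received a role.

\paragraph{Minimal prefixes.}
Fix a sequential equilibrium and a sequence of completely mixed strategies that generates it. All limits are taken along this sequence. For a prefix $c$ of length $k$, let $y(c)>0$ be the probability that phase $k$ is completed given $b_{\le k}=c$, with $y(\emptyset)=1$. It does not depend on $z$ or on later coordinates of the route, and it weakly decreases when $c$ is extended. Pass to a subsequence along which all ratios $y(c)/y(c')$ converge in $[0,\infty]$.

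Call $c$ \emph{minimal} if
\[
\lim\frac{y(c_{\le l})}{y(c_{<l},j)}\le1\qquad\text{for all }l\le k\text{ and }j\in N_l .
\]
The empty prefix is minimal, and so is every prefix of a minimal prefix. A minimal prefix $c$ of length $k<m$ has a minimal extension $(c,j)$: take a $j\in N_{k+1}$ that minimizes $y(c,j)$ infinitely often.

\paragraph{Step 1: an offer with a minimal label is accepted.}
We use induction on the length $l$ of the label $c$. The recipient $i\in N_l$ is either a supporter or the guest. If she can be a supporter, then $i\notin Q(c)$, so she can also be the guest. Let $\pi$ be the probability of any given prefix of length $l$. She receives this offer as a supporter with probability at most $2\pi\alpha^{l+1}y(c)$. She receives it as the guest with probability
\[
\frac{\pi\alpha^l\,y(c_{<l},i)}{2|N_l|}.
\]
By minimality, her limiting odds of being a supporter are at most $4n\alpha<g$.

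If she is the guest, all of $E_i$ have invested. Each member of $N_{<l}$ has either invested or holds an offer labeled by a proper prefix of $c$, which is accepted by induction. So investing pays her at least $g$ as the guest. It pays at least $-1$ as a supporter. She therefore strictly prefers to invest.

\paragraph{Step 2: if $b$ is minimal, a player polled with label $(b,z)$ never answers yes and then declines.}
Let the player be $j\in N_k$. She is polled with this label as a regular player with probability at most $y(b)\le y(b_{\le k})$. If that is possible, then $j\notin Q(b_{<k})$, so she can also be polled with this label as the guest. The latter has probability equal to a positive constant times $y(b_{<k},j)$. By minimality she assigns positive limiting probability to being the guest.

In that event $E_j$ has invested, and by Step 1 all of $N_{<k}$ invest, whatever she answers. Let $A>0$ be her probability of being the guest, multiplied by her expected payoff as the guest from investing when no regular player does. Answering no and investing if invited yields $A/2$, since a regular player who answers no is not invited. Any plan that declines yields $0$. Her continuation strategy at the poll is optimal, so it gives probability zero to answering yes and declining.

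\paragraph{Step 3: the poll succeeds.}
Suppose that $b$ is minimal, and that either $z=0$ or all routes are minimal. We claim that a player polled with label $(b,z)$ answers yes and invests.

If she is regular and is invited, all polled players have answered yes. Under our hypothesis, Step 2 applies to each of the others, and Step 1 applies to any offers that were made. So all other players invest, and her payoff from investing is positive. If she is the guest, investments by regular players can only help her. Answering yes and investing therefore yields at least $A$. This exceeds both $A/2$ and $0$, which proves the claim.

In particular, if the true route is minimal, $z=0$ and phase $m$ is completed, then everyone invests.

\paragraph{Step 4: all routes are minimal and all phases are completed.}
We prove the following by downward induction on $k$. If $c$ is a minimal prefix of length $k$, then every route extending $c$ is minimal, and along each such route every invitation in phases $k,\dots,m$ is accepted. (Phase $0$ is empty.)

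If $k<m$, take a minimal extension $(c,j)$. By induction the invitations in phase $k+1$ under $(c,j)$ are accepted, so $y(c,j)/y(c)\to1$. For every $j'\in N_{k+1}$ we have $y(c,j')\le y(c)$ and $\lim y(c,j)/y(c,j')\le1$. Hence $y(c,j')/y(c)\to1$. Thus every $(c,j')$ is minimal, and the induction hypothesis applies to all of them.

It remains to treat the invitations in phase $k$, which is all that is needed when $k=m$. Consider them from last to first. Given what an invited player knows, $z$ has its prior distribution. If she invests, all later invitations in the phases are accepted and the route is minimal. By Step 3 her payoff is at least $(1-2\alpha)g-2\alpha>0$. Declining yields $0$, so she invests. This completes the induction.

Taking $k=0$, all routes are minimal and all phases are completed. Steps 1 and 3 now apply to every label, so everyone invests with probability one.\qed

\subsection*{Proof of Theorem \ref{lower}}

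Fix a $T$-stage protocol. Delete chance moves of probability zero, and represent simultaneous moves in any order, unobserved by one another. An \emph{investment set} is an information set at which a player decides whether to invest.

List $\mathcal P$ by increasing $S(P)$, breaking ties by increasing length and then arbitrarily. This is possible by (D3). Let $r(P)\in\{0,1,\dots\}$ be the position of $P$, and put $c_P=1-3^{-r(P)}$. Then $c_\emptyset=0$, and $c_{P'}\le c_P$ implies $S(P')\subseteq S(P)$. By (D2) we have $r(Pi)>r(P)$, so
\begin{equation}\label{gap}
c_{Pi}-c_P\ \ge\ \tfrac23\cdot3^{-r(P)} .
\end{equation}

\paragraph{Weights.}
We assign nonnegative weights to investment sets, stage by stage. The \emph{cost} of a history or node is the total weight of the investments made along it. We maintain the following property for $t\le T-1$.
\begin{quote}
$(*)$ If a history of the first $t$ stages costs less than $1$, then it costs $c_P$ for some $P\in\mathcal P$ with $|P|\le t$, and its set $X$ of investors satisfies $P\subseteq X\subseteq P\cup S(P)$.
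\end{quote}
This holds for $t=0$. Assume it for $t$, and let $I$ be an investment set of player $i$ in stage $t+1$. Let $c(I)$ be the least cost of a $t$-stage history that can lead to $I$. Call $I$ \emph{frozen at $P$} if $c(I)=c_P$ and $i\notin S(P)$. In that case $i\notin P$ by $(*)$, because $i$ has not invested. If $t+1<T$, then $Pi\in\mathcal P$, and we give $I$ the weight $w(I)=c_{Pi}-c_P$. If $t+1=T$, we put $w(I)=1$. Investment sets that are not frozen have weight $0$.

Consider a $t$-stage history of cost $c_P$. Any investment set to which it leads in stage $t+1$ has $c(I)=c_{P'}$ for some $P'$ with $c_{P'}\le c_P$. Therefore:
\begin{quote}
$(**)$ After a history of cost $c_P$, a player who moves in the next stage at an investment set that is not frozen belongs to $S(P)$.
\end{quote}

Suppose $t+1<T$, and extend this history by one stage. An investment at a set frozen at $P'\ne P$ adds at least $2\cdot3^{-r(P)}$ to the cost, by \eqref{gap} and $r(P')<r(P)$. Two investments at sets frozen at $P$ add at least $\frac43\cdot3^{-r(P)}$. In both cases the cost exceeds $1$. Otherwise either there is no frozen investment and the cost stays $c_P$, or there is exactly one, by some player $i$, and the cost becomes $c_{Pi}$. Together with $(**)$ and $S(P)\subseteq S(Pi)$, this proves $(*)$ for $t+1$.

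\paragraph{The equilibrium.}
For small $\varepsilon>0$, require investment with probability exactly $\varepsilon^{w(I)}$ at each frozen set $I$. At every other information set, including those where messages are sent, require each action to have probability at least $1/\log(1/\varepsilon)$. The agent form of this constrained game has a Nash equilibrium. Take a limit of these equilibria and their Bayesian beliefs as $\varepsilon\to0$.

The limiting assessment is consistent, and nobody invests at a frozen set. By continuity, no one-shot deviation is profitable at any other information set. A consistent assessment without profitable one-shot deviations is a sequential equilibrium \citep{hjs}. So it remains to check a set $I$ of player $i$ that is frozen at $P$.

A node of cost $\kappa$ is reached with probability $\varepsilon^{\kappa+o(1)}$. The least cost of a node of $I$ is $c_P$, because decisions in the current stage are unobserved and may all be refusals. Player $i$ is therefore certain that the preceding stages cost $c_P$ and that no other frozen investment occurs in the current stage. None occurs later either.

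If she declines, the cost remains $c_P$. By $(*)$ and $(**)$ all eventual investors lie in $P\cup S(P)$, so she receives $0$. If she invests before stage $T$, the cost becomes $c_{Pi}$. The other eventual investors then lie in $P\cup S(Pi)$, and her payoff is negative by (D2). If she invests in stage $T$, the other investors lie in $P\cup S(P)$, and her payoff is negative by (D1). Hence declining is optimal.

On the equilibrium path the cost is $c_\emptyset$ throughout, so only members of $S(\emptyset)$ invest.\qed

\subsection*{Proof of Proposition \ref{public}}

Let $T<\td(G)$. For $t\le T-1$ we define sets $R_t\subseteq D_t$ from the public record of the first $t$ stages. Either both are empty, or the following hold: $D_t$ contains no investor, $R_t$ is strongly connected with $\td(R_t)>T-t$, and every vertex of $D_t$ is reachable from $R_t$ inside $D_t$. In the latter case $|R_t|\ge2$, so every member of $D_t$ has an in-neighbor in $D_t$.

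Let $R_0=D_0$ be a strongly connected component of greatest tree-depth. If no member of $D_t$ invests in stage $t+1$, keep both sets. If several do, make both sets empty. Suppose that exactly one member $i$ invests. Put $R_{t+1}=R_t$ if $i\notin R_t$. Otherwise let $R_{t+1}$ be a strongly connected component of $R_t-i$ of greatest tree-depth, which is at least $\td(R_t)-1$. Let $D_{t+1}$ be the set reachable from $R_{t+1}$ inside $D_t-i$. Since $i$ is reachable from $R_{t+1}$ inside $D_t$, she has an in-neighbor in $D_{t+1}$.

By transparency, $D_t$ is known in stage $t+1$. Require its members to invest with probability $\varepsilon$ when invited in that stage, and determine all other behavior and beliefs by the limiting procedure of the previous proof. A member of $D_t$ who declines never invests and receives $0$. If she invests, she has an in-neighbor who never invests, in $D_{t+1}$ or, at the last stage, in $D_t$. Her payoff is then negative. We obtain a sequential equilibrium in which no member of $D_0$ invests.\qed

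\subsection*{Proof of Proposition \ref{silent}}

Let $E_i$ be the set of other players on whom $v_i$ depends, so that $v_i(E_i)=v_i(N)>0$. Fix $b\in N$, and let $U_b$ be the set of players outside $E_b$ whom $E_b$ does not satisfy. Note that $b\notin U_b$. For $i\in U_b$ put
\[
p_i=\frac{-v_i(E_b)}{v_i(N)-v_i(E_b)}\in(0,1).
\]
The \emph{leader} $\ell$ maximizes $p_i$ over $U_b$, and we write $p=p_\ell$. Let $F_b=E_\ell\setminus E_b$. In a minimum effort game, let $F_b$ instead consist of one member of this set. In both cases the leader's payoff is $v_\ell(E_b)$ if she and all of $E_b$ invest and no member of $F_b$ does. If $U_b=\emptyset$, there is no leader and $F_b=\emptyset$. Let $C_b$ consist of the players other than the leader who are outside $E_b\cup F_b$.

Choose $\alpha\in(0,1/2)$ so small that $(1-\alpha)g>\alpha$ and, for every $b$ that has a leader,
\begin{equation}\label{small}
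(p+2\alpha/g)^{1+1/n}<p-2\alpha/g .
\end{equation}

The principal draws $b$ uniformly, and invitations carry the label $b$. She invites $E_b$ one at a time in stages $1,\dots,\Delta$, the leader in stage $\Delta+1$, all of $C_b$ in stage $\Delta+2$, and then $F_b$ one at a time. Each invitation is issued only if all earlier ones were accepted. There is one exception. With independent probability $\alpha$, player $b$ is a guest. She then leaves her usual position and, provided $E_b$ has invested, is invited in stage $\Delta+2$ with a uniformly random label, whatever the leader did.

Fix a sequential equilibrium. By backward induction, every invitation after stage $\Delta+2$ is accepted, since accepting leads to full investment. Define $y(b)$ as the probability that $E_b$ invests given $b$, and pass to a subsequence as before. Take any $b$ with $\lim y(b)/y(j)\le1$ for all $j$. Let $x_i$ be the equilibrium probability that $i\in C_b$ accepts label $b$ in stage $\Delta+2$. We claim that every $x_i$ equals $1$.

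This is clear for $i\notin U_b$, who is satisfied whether or not she is a guest. So suppose that there is a leader. If she accepts with probability zero, then by the choice of $b$ every $i\in C_b$ who sees label $b$ is certain to be a guest, and accepts.

Suppose instead that she accepts with positive probability, and put $\sigma=\prod_{i\in C_b}x_i$. Investing pays her $(v_\ell(N)-v_\ell(E_b))(\sigma-p)$ when there is no guest, and at most $1$ otherwise. Since $v_\ell(N)-v_\ell(E_b)\ge g$, we get $\sigma\ge p-2\alpha/g$.

Let $i$ minimize $x_i$, and suppose that $x_i<1$. Then $i\in U_b$. Put $\sigma_{-i}=\prod_{j\in C_b\setminus\{i\}}x_j$. Investing is profitable for her as a guest, so it must be unprofitable or neutral conditional on her not being one. Under that condition, with probability $1-\alpha$ there is no guest and investing pays at least $(v_i(N)-v_i(E_b))(\sigma_{-i}-p_i)$. Otherwise it pays at least $-1$. Hence $\sigma_{-i}\le p_i+2\alpha/g\le p+2\alpha/g$. Since $x_i$ is smallest, $x_i^n\le\sigma_{-i}$. Thus $\sigma\le(p+2\alpha/g)^{1+1/n}$, which contradicts \eqref{small}. The claim follows.

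The leader, and then the members of $E_b$ in reverse order, now gain at least $(1-\alpha)g-\alpha>0$ by investing. So $y(b)\to1$. By the choice of $b$, $y(j)\to1$ for all $j$, and the argument applies to every $b$. Finally, a guest who sees label $b'$ accepts: either she belongs to $C_{b'}$, or she knows that she is a guest. Everyone therefore invests with probability one.\qed

\end{document}
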